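\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{caption}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\gft}{\mathrm{GFT}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\Tch}{\mathrm{Tch}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\MP}{\textsc{Multiscale-Probing}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\title{Polylogarithmic $\alpha$-regret in Adversarial Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
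A platform posts prices to $T$ successive seller-buyer pairs with adversarial valuations and observes only whether each trade happens. Without subsidies, it cannot guarantee more than half of the gain from trade of the best fixed price. The known algorithms that reach this fraction also lose an additive term polynomial in $T$, so they promise nothing in markets with thin margins or rare trades.

We show that a polylogarithmic additive term is enough. In particular, (a) one algorithm, with one-bit feedback and no subsidies, has $\alpha$-regret $O(\log^2 T)$ for every constant $\alpha>2$; (b) this is tight against adaptive adversaries, even with two-bit feedback, and $\Omega(\log T)$ is necessary against oblivious ones; (c) under global budget balance the $O(\log^2 T)$ bound holds for every constant $\alpha>1$; (d) in both settings the dependence on $\alpha$ is optimal up to logarithmic factors; and (e) the guarantee extends to arbitrary finite classes of contextual pricing policies, and to efficiently cleared matching markets in which only the number of trades is observed.
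\end{abstract}

\section{Introduction}

In bilateral trade, a seller who values a good at $s$ meets a buyer who values it at $b$, and an intermediary who knows neither number tries to make them trade. Full efficiency is incompatible with incentive compatibility, individual rationality and budget balance \citep{MS83}. Posted prices keep these three properties: the intermediary offers $p$ to the seller, asks $q\ge p$ from the buyer, and the good changes hands if both accept. The resulting increase in welfare is the \emph{gain from trade}
\[
  \gft(p,q,s,b)=(b-s)\cdot\ind{s\le p,\ q\le b}.
\]

In the sequential version of the problem \citep{CCCFL24a}, a new pair with valuations in $[0,1]$ arrives in each of $T$ rounds. Write $\opt$ for the total gain from trade of the best fixed price in hindsight and $\alg$ for the expected total gain of the learner. Azar, Fiat and Fusco \citep{AFF24} studied the \emph{$\alpha$-regret} $\opt-\alpha\cdot\alg$ \citep{KKL09} for adversarial valuations. They proved that it is linear in $T$ for every $\alpha<2$. They also gave an algorithm that sees only whether each trade happened and has $2$-regret $\tilde O(T^{3/4})$.\footnote{The symbols $\tilde O$ and $\tilde\Theta$ hide factors polylogarithmic in $T$.} Bernasconi et al.\ \citep{BCCF24} then reached the same rate with $\alpha=1$ by letting past profits subsidize later trades.

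These guarantees say nothing when $\opt$ is below $T^{3/4}$. Yet gain from trade is harder to approximate than welfare precisely because it can be tiny compared with the valuations. A platform with small margins, or on which few encounters can end in a trade, may have $\opt=\sqrt T$ or much less. Nor can one simply tune the known algorithms. They lose $\delta T$ by restricting prices to a grid of mesh $\delta$, and then they estimate each of the $1/\delta$ grid prices separately. So we ask: how large must $\opt$ be before one bit per round suffices to collect a constant fraction of it?

The answer is $\log^2 T$. As soon as $\opt/\log^2T\to\infty$, our algorithm collects a $\frac12-o(1)$ fraction of $\opt$ without subsidies, and a $1-o(1)$ fraction under global budget balance. Conversely, without subsidies, an adaptive adversary can defeat any constant ratio on instances with $\opt=\Omega(\log^2T)$.

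\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
Budget balance & Ratio & Previous work & This paper\\ \hline
Per-round & constant $\alpha<2$ & $\Theta(T)$ \citep{AFF24} & \\
 & $\alpha=2$ & $\tilde O(T^{3/4})$, $\Omega(T^{2/3})$ \citep{AFF24} & $\tilde O(1+\opt^{2/3})$ -- Cor.~\ref{cor:first}\\
 & constant $\alpha>2$ & $\tilde O(T^{3/4})$ \citep{AFF24} & $\Theta(\log^2T)$ -- Thms.~\ref{thm:main}, \ref{thm:adaptive}\\ \hline
Global & $\alpha=1$ & $\tilde\Theta(T^{3/4})$ \citep{BCCF24,CJLZ25} & $\tilde O(1+\opt^{3/4})$ -- Cor.~\ref{cor:first}\\
 & constant $\alpha>1$ & $\tilde O(T^{3/4})$ \citep{BCCF24} & $O(\log^2T)$ -- Thm.~\ref{thm:global}\\ \hline
\end{tabular}
\caption{The $\alpha$-regret with one-bit feedback. The $\log^2T$ lower bound uses an adaptive adversary. Against an oblivious one we prove $\Omega(\log T)$.}
\label{tab:results}
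\end{table}

\subsection{Overview of our Results}

All our upper bounds hold against adaptive adversaries. Table~\ref{tab:results} compares them with earlier work.

\begin{itemize}
\item We give a polynomial-time algorithm with one-bit feedback that never subsidizes a trade and satisfies, for all $\eps\in(0,1]$ at once,
\[
  \opt\le(2+\eps)\,\alg+O\big(\eps^{-2}\log(2/\eps)\cdot\log^2T\big)
\]
(Theorem~\ref{thm:main}). Against the best of $N$ arbitrary pricing policies, $\log^2T$ becomes $\log T\cdot\log(2N)$.
\item Under global budget balance, we obtain ratio $1+\eps$ with additive term $O(\eps^{-3}\log(2/\eps)\log^2T)$ (Theorem~\ref{thm:global}).
\item Without subsidies, and for every constant $\alpha$, the $\alpha$-regret is $\Omega(\log T)$ against oblivious adversaries (Theorem~\ref{thm:oblivious}) and $\Omega(\log^2T)$ against adaptive ones (Theorem~\ref{thm:adaptive}). Both bounds hold with two-bit feedback.
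\item The exponents of $\eps$ are optimal (Corollary~\ref{cor:eps}). As a by-product, the horizon can be replaced by $\opt$ in the bounds at the critical ratios $\alpha=2$ and $\alpha=1$ (Corollary~\ref{cor:first}).
\item Theorem~\ref{thm:main} extends to markets with many buyers and sellers and an adversarial, hidden compatibility graph, provided that the market clears efficiently at the posted prices (Theorem~\ref{thm:market}).
\end{itemize}

We do not determine the exact power of $\log T$ for oblivious adversaries. It lies between one and two.

\subsection{Technical challenges}

\paragraph{One bit for $T$ prices.} To make the discretization error constant we need a grid of about $T$ prices, so estimating them one by one is out of the question. A trade at prices $p<q$, however, shows that every price in $[p,q]$ would have produced a trade. We split the gain from trade of each price into $O(\log T)$ pieces, where the piece at scale $r$ has size $O(r)$ and is measured by prices about $r$ apart. One such measurement can serve a whole block of width $r$. There are $1/r$ blocks, so each scale adds only a constant to the range of the estimator.

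\paragraph{Rounding at all scales together.} Sharing a measurement within a block credits some prices with trades that they would have missed. With a single scale we could just post the rounded price. With many scales no price realizes all the roundings, and the false credit can far exceed the true gain. We therefore subdivide each block at geometrically spaced quantiles of the learner's current distribution. The estimates may still be far too large for individual prices, but they are never much too small, and they are accurate on average under that distribution. Exponential weights needs nothing more.

\paragraph{Paying the factor $2$ once.} Rounding a price to a random endpoint of its grid cell loses a factor $2$, but only in the two cells that contain $s$ and $b$. We place the quantiles so that all false credit can be charged to cells inside $[s,b]$, where nothing was lost, and to a little uniform exploration. This is why the additive term grows like $\eps^{-2}$ rather than $\eps^{-3}$.

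\paragraph{Lower bounds.} We build valuations on a tree of nested intervals, such that a pair of prices reveals information about one node only, while the gain of a price is a sum over a path of length $\Theta(\log T)$. An adaptive adversary can then erase each piece of information as soon as it leaks. The learner must divide its attention among all levels, so it can disturb only part of the tree, and a good path survives elsewhere.

\subsection{Related work}

The closest work is \citep{AFF24}. We use two of its ideas: rounding to the two neighboring grid prices, and measuring the buyer's and the seller's surplus with one fixed and one uniformly random price.

\paragraph{Repeated bilateral trade.} Cesa-Bianchi et al.\ treated stochastic \citep{CCCFL24a} and smoothed \citep{CCCFL24b} valuations. Global budget balance, and the slightly subsidized price pairs that we use for it, come from \citep{BCCF24}. Chen et al.\ \citep{CJLZ25} proved the matching $\Omega(T^{3/4})$ lower bound. Later papers consider richer feedback \citep{Jin26}, budget violation \citep{LCM25}, and interest on profits together with $\alpha$-regret against price distributions \citep{MST26}. To our knowledge, all earlier bounds for adversarial valuations have an additive term polynomial in $T$. Uniformly random prices find a first trade at constant expected cost, as observed in \citep{CFGLPR26}, and the step of earning a seed profit of $1/T$ at constant cost appears in \citep{MST26}.

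\paragraph{Contexts and larger markets.} Existing contextual models take the valuations to be linear \citep{GBCCP25,CFGLPR26} or Lipschitz \citep{CBC26} functions of the context, possibly with noise. We assume no relation between contexts and valuations. Feng et al.\ \citep{FMPW26} study dynamic pricing in markets with many traders.

\paragraph{Online learning and one-sided pricing.} For selling to a single buyer, multiplicative guarantees with small additive terms are classical \citep{BKRW04,BH05,BDHN19}. There, a geometric grid of prices suffices. It does not in bilateral trade, where a narrow interval of good prices can sit anywhere. Our learning rule is exponential weights with expert advice and a doubling trick on the gains \citep{ACFS02}. Multiscale estimation under partial feedback appears in \citep{CGGG17}. Estimates that are optimistic for every price and accurate on average under the current weights are also used in \citep{DLS26}.

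\section{Preliminaries}

\begin{algorithm}[h]
\caption*{\textbf{Learning protocol}}
\begin{algorithmic}
\For{$t=1,\dots,T$}
\State the adversary chooses hidden valuations $(s_t,b_t)\in[0,1]^2$
\State the learner posts $p_t\in[0,1]$ to the seller and $q_t\in[0,1]$ to the buyer
\State the learner gains $\gft_t(p_t,q_t)=\gft(p_t,q_t,s_t,b_t)$, which it does not observe
\State the learner receives feedback $z_t$
\EndFor
\end{algorithmic}
\end{algorithm}

We assume that $T\ge2$ is known, and write $\gft_t(p)=\gft_t(p,p)$ and $\ell_t=(b_t-s_t)^+$.

\subsection{Budget balance and feedback}

\emph{Per-round budget balance} requires $p_t\le q_t$ for all $t$. \emph{Global budget balance} requires only that the total profit $\sum_t(q_t-p_t)\ind{s_t\le p_t,\,q_t\le b_t}$ be nonnegative with probability one.

With \emph{one-bit feedback}, $z_t=\ind{s_t\le p_t,\,q_t\le b_t}$. With \emph{two-bit feedback}, $z_t=(\ind{s_t\le p_t},\ind{q_t\le b_t})$. Posting two prices is essential: with a single price and either kind of feedback, the $\alpha$-regret is linear for every constant $\alpha$ \citep[Theorem 4]{AFF24}.

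\subsection{Adversaries and benchmarks}

An \emph{oblivious} adversary fixes all valuations in advance. An \emph{adaptive} adversary may let $(s_t,b_t)$ depend on the earlier rounds, but not on the learner's coins in round $t$. Both may randomize. We set
\[
  \opt=\E\Big[\max_{p\in[0,1]}\sum_{t=1}^T\gft_t(p)\Big],\qquad
  \alg=\E\Big[\sum_{t=1}^T\gft_t(p_t,q_t)\Big].
\]
The minimax $\alpha$-regret is the infimum over algorithms of the supremum over adversaries of $\opt-\alpha\cdot\alg$.

We also consider $N$ \emph{pricing policies}. At the start of round $t$, policy $i$ recommends a price $x_t(i)\in[0,1]$, for instance as a function of a context. The adversary chooses the recommendations and the learner sees them. In this case $\opt=\E[\max_i\sum_t\gft_t(x_t(i))]$.

\subsection{Discretization}

Let $n=2^J\ge4$ and $\delta=1/n$. For $c\in\{1,\dots,n\}$, \emph{cell} $c$ is the interval $[(c-1)\delta,c\delta]$. Given valuations $s\le b$, a cell is \emph{touched} if it intersects $[s,b]$ and \emph{covered} if it is contained in $[s,b]$. We denote these sets of cells by $\Tch$ and $\Cov$. Both are empty if $s>b$. Put
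\[
  u_t(c)=\ell_t\cdot\ind{c\text{ is touched in round }t}.
\]
Then $\gft_t(x)\le u_t(c)$ for every price $x$ in cell $c$.

Our algorithm works with $N$ \emph{experts}, where expert $i$ recommends a cell $c_t(i)$ in round $t$. For pricing policies, $c_t(i)$ is a cell containing $x_t(i)$. For fixed prices, $N=n$ and $c_t(i)=i$. In both cases
\begin{equation}\label{eq:disc}
  \opt\le\E\Big[\max_i\sum_{t=1}^Tu_t(c_t(i))\Big].
\end{equation}

\section{Upper Bounds}

\subsection{An optimistic estimator, posting two prices and given one-bit feedback}

The estimator takes a distribution $w$ over cells and two parameters $\gamma\in(0,\frac18]$ and $\kappa\in(0,\frac12]$. It posts one pair of prices and returns an estimate for every cell. It has two halves, one for the buyer's surplus and one for the seller's. We describe the first.

\paragraph{Blocks and windows.} For $j=0,\dots,J$, let $r_j=2^j\delta$ and divide the cells into $1/r_j$ \emph{blocks} of $2^j$ consecutive cells. Let $e_j(c)\in[0,1]$ be the right endpoint of the level-$j$ block containing $c$. Thus $e_0(c)=c\delta$ and $e_J(c)=1$. For $j<J$, the \emph{window} of that block is
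\[
  W_j(c)=\big(e_j(c)+r_j,\ e_{j+1}(c)+r_{j+1}\big]\cap[0,1].
\]
It depends only on the block, and its length is at most $2r_j$. The endpoints telescope, so
\begin{equation}\label{eq:partition}
  W_0(c),\dots,W_{J-1}(c)\ \text{ partition }\ \{x\in[0,1]:x>(c+1)\delta\}.
\end{equation}

\paragraph{Runs.} Fix a block $D$ of level $j<J$. For $y\in D$, let
\[
  m(y)=\gamma r_j+w(\{c\in D:c>y\}).
\]
We cut $D$ into \emph{runs}, from right to left. The \emph{head} $y$ of the next run is the rightmost cell of $D$ not yet assigned. The run is the longest set $R\subseteq D$ of consecutive cells ending at $y$ such that
\begin{equation}\label{eq:run}
  w(R\setminus\{y\})\le\kappa\, m(y).
\end{equation}
The window $W(R)$ of a run is that of its block. We call these the \emph{buyer runs}. Every cell $c$ lies in exactly one buyer run per level, and we denote its head by $y_j(c)$.

The \emph{seller runs} and their windows are obtained by the mirror construction under $x\mapsto1-x$. Their heads are their leftmost cells and their windows lie to their left. Let $Z$ be the sum of the lengths $|W(R)|$ over all runs of both kinds and all levels. Since $n\ge4$, we have $Z>0$.

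\begin{algorithm}[h]
\caption*{\textbf{Estimation procedure}}
\begin{algorithmic}
\State \textbf{Input:} distribution $w$ over cells, parameters $\gamma$ and $\kappa$
\State Draw a run $R$ with probability $|W(R)|/Z$, and let $y$ be its head
\State Draw $V$ uniformly from $W(R)$
\State \textbf{if} $R$ is a buyer run \textbf{then} post $(p,q)=(y\delta,V)$ \textbf{else} post $(p,q)=(V,(y-1)\delta)$
\State Observe the one-bit feedback $z$
\State \textbf{Return:} $\hat g(c)=Z\cdot z\cdot\ind{c\in R}$ for every cell $c$
\end{algorithmic}
\end{algorithm}

The posted prices always satisfy $q-p>\delta$, so the procedure is budget balanced. The first lemma shows that its range is only logarithmic in the number of cells.

\begin{lemma}[Range of the estimator]\label{lem:range}
For every $w$, we have $Z\le 24J\ln(1/\gamma)/\kappa$.
\end{lemma}

\begin{proof}
Let $y^1>\dots>y^h$ be the heads of the buyer runs in a level-$j$ block $D$. By maximality of the runs, $w(\{y^{i+1},\dots,y^i-1\})>\kappa m(y^i)$ for $i<h$. These cells count in $m(y^{i+2})$ but not in $m(y^i)$, so $m(y^{i+2})>(1+\kappa)m(y^i)$ for $i\le h-2$. Since $m$ takes values in $[\gamma r_j,\gamma r_j+w(D)]$,
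\[
  h\le2+2\log_{1+\kappa}\Big(1+\frac{w(D)}{\gamma r_j}\Big).
\]
There are $1/r_j$ blocks at level $j$, and the average of $w(D)/r_j$ over them is $1$. By concavity of the logarithm, the windows of the buyer runs of level $j$ have total length at most $4(1+\log_{1+\kappa}(1+1/\gamma))$. We sum over the $J$ levels and the two kinds of runs. Using $\ln(1+\kappa)\ge\kappa/2$ and $\gamma\le\frac18$, we get
\[
  Z\le8J\Big(1+\frac2\kappa\ln\Big(1+\frac1\gamma\Big)\Big)\le\frac{24J}{\kappa}\ln\frac1\gamma. \qedhere
\]
\end{proof}

The second lemma controls the bias, from below for each cell and from above on average.

\begin{lemma}[Bias of the estimator]\label{lem:bias}
Fix valuations $(s,b)$, and let $\ell=(b-s)^+$ and $g(c)=\E[\hat g(c)]$. If $\ell\le\delta$, then $g\equiv0$. In all cases:
\begin{enumerate}
\item[(i)] $g(c)\ge\ell-3\delta$ for every touched cell $c$;
\item[(ii)] $\sum_cw(c)g(c)\le\ell\, w(\Tch)+2\kappa\ell\,\big(w(\Cov)+\gamma\ell\big)$.
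\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell\le\delta$, the procedure never produces a trade, and all the statements hold. So assume $\ell>\delta$. Write $g=g^++g^-$ for the contributions of the buyer runs and of the seller runs. By construction,
\begin{equation}\label{eq:gplus}
  g^+(c)=\sum_{j=0}^{J-1}\ind{s\le y_j(c)\,\delta}\cdot\big|W_j(c)\cap[0,b]\big|.
\end{equation}
Define
\[
  f^+(c)=\ind{s\le c\delta}\,\big(b-(c+1)\delta\big)^+,\qquad
  f^-(c)=\ind{b\ge(c-1)\delta}\,\big((c-2)\delta-s\big)^+.
\]
If $s\le c\delta$, all the indicators in \eqref{eq:gplus} equal one, because $y_j(c)\ge c$. Then $g^+(c)=f^+(c)$ by \eqref{eq:partition}. Symmetrically, $g^-(c)=f^-(c)$ if $b\ge(c-1)\delta$. A touched cell satisfies both conditions, so $g(c)=f^+(c)+f^-(c)\ge\ell-3\delta$. This proves (i).

For (ii), note that $f^+$ and $f^-$ vanish on untouched cells. If $c$ is touched and $x$ is a point of the cell in $[s,b]$, then $f^+(c)\le b-x$ and $f^-(c)\le x-s$. Hence $\sum_cw(c)(f^+(c)+f^-(c))\le\ell\,w(\Tch)$. By symmetry, it remains to prove
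\begin{equation}\label{eq:excess}
  \sum_cw(c)\big(g^+(c)-f^+(c)\big)\le\kappa\ell\,\big(w(\Cov)+\gamma\ell\big).
\end{equation}

Let $c^\star$ be the first cell with $s\le c^\star\delta$. Only cells $c<c^\star$ contribute to \eqref{eq:excess}, and $f^+(c)=0$ for them. Fix a level $j$. Let $R$ be the level-$j$ buyer run containing $c^\star$, with head $y$ and block $D$. If $c<c^\star$ has a nonzero $j$-th term in \eqref{eq:gplus}, then $c<c^\star\le y_j(c)$. Runs consist of consecutive cells, so $c\in R\setminus\{y\}$. By \eqref{eq:run}, level $j$ thus contributes at most
\[
  \kappa\,m(y)\cdot\big|W_j(c^\star)\cap[0,b]\big|.
\]
Suppose this is positive. Then
\[
  s\le y\delta\le e_j(c^\star)\qquad\text{and}\qquad b>e_j(c^\star)+r_j.
\]
It follows that $r_j<\ell$ and that every cell of $D$ to the right of $y$ is covered. Therefore $m(y)\le\gamma\ell+w(\Cov)$. Finally, \eqref{eq:partition} gives $\sum_j|W_j(c^\star)\cap[0,b]|=(b-(c^\star+1)\delta)^+\le\ell$. Summing over the levels yields \eqref{eq:excess}.
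\end{proof}

\subsection{The learning algorithm}

The algorithm $\MP$ runs exponential weights on these estimates. Whenever its estimated gain crosses a threshold, it restarts with half the exploration rate. It has two modes, indexed by the target ratio $a\in\{1,2\}$. In mode $a=2$ it is per-round budget balanced. In mode $a=1$ it pays a subsidy of at most $\delta$ per round.

\begin{algorithm}[h]
\caption*{\MP}
\begin{algorithmic}[1]
\State \textbf{Input:} number of cells $n=2^J$, number of experts $N$, mode $a\in\{1,2\}$
\For{epoch $k=3,4,\dots$}
\State $\gamma\gets2^{-k}$; \ $\kappa\gets\frac12$ if $a=2$, and $\kappa\gets\gamma$ if $a=1$
\State $M\gets24J\ln(1/\gamma)/(\kappa\gamma)$; \ $\eta\gets\gamma/M$; \ $H\gets M\ln(eN)/\gamma^2$
\State $A\gets0$; \ $S(i)\gets0$ for all $i$
\While{$A<H$, in the next round $t$,}
\State $\pi_t(i)\gets e^{\eta S(i)}/\sum_{i'}e^{\eta S(i')}$; \ $w(c)\gets\sum_{i:\,c_t(i)=c}\pi_t(i)$; \ $Y_t(i)\gets0$
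\State Take exactly one of the following three actions:
\State \quad with probability $\gamma$, run the estimation procedure and set $Y_t(i)\gets\hat g(c_t(i))/\gamma$
\State \quad with probability $\gamma$, post a single price drawn uniformly from $[0,1]$
\State \quad with probability $1-2\gamma$, draw $c\sim w$ and \emph{exploit}:
\State \qquad if $a=2$, post a uniformly random endpoint of cell $c$ as a single price
\State \qquad if $a=1$, post $(p_t,q_t)=(c\delta,(c-1)\delta)$
\State $S(i)\gets S(i)+Y_t(i)$ for all $i$; \ $A\gets A+\sum_i\pi_t(i)Y_t(i)$
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

Let $\E_t$ denote expectation given the past and the adversary's choices in round $t$. Put $\mu_t(i)=\E_t[Y_t(i)]$ and $G_t=\E_t[\gft_t(p_t,q_t)]$.

\begin{lemma}[One round]\label{lem:round}
In every round, with the parameters of the current epoch, for all $i$,
\begin{gather}
  0\le Y_t(i)\le M,\qquad \mu_t(i)\ge u_t(c_t(i))-3\delta, \label{eq:F12}\\
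  (1-4\gamma)\sum_i\pi_t(i)\mu_t(i)\le aG_t+\delta. \label{eq:F3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\mu_t(i)=g(c_t(i))$, so \eqref{eq:F12} follows from Lemma~\ref{lem:range} and Lemma~\ref{lem:bias}(i). For \eqref{eq:F3}, write $\ell=\ell_t$ and $\bar g=\sum_cw(c)g(c)=\sum_i\pi_t(i)\mu_t(i)$.

If $\ell\le\delta$, then $\bar g=0$. Moreover $G_t\ge0$ in mode $a=2$. In mode $a=1$ we have $G_t\ge-\delta$, because a trade implies $b_t\ge q_t\ge p_t-\delta\ge s_t-\delta$.

Now let $\ell>\delta$. The estimation procedure has nonnegative gain, and the uniform price gains $\ell^2$ in expectation.

In mode $a=2$, every touched cell has an endpoint in $[s_t,b_t]$, since the interval is longer than a cell. Every covered cell has both. With Lemma~\ref{lem:bias}(ii) and $\kappa=\frac12$, this gives
\[
  2G_t\ge(1-2\gamma)\,\ell\,\big(w(\Tch)+w(\Cov)\big)+2\gamma\ell^2\ge(1-2\gamma)\,\bar g.
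\]

In mode $a=1$, exploiting a cell produces a trade exactly when the cell is touched. So $G_t\ge(1-2\gamma)\ell\,w(\Tch)+\gamma\ell^2$. Lemma~\ref{lem:bias}(ii) with $\kappa=\gamma$ gives $\bar g\le(1+2\gamma)\ell\,w(\Tch)+2\gamma^2\ell^2$. Since $(1-4\gamma)(1+2\gamma)\le1-2\gamma$ and $2\gamma^2\le\gamma$, we get $(1-4\gamma)\bar g\le G_t$.
\end{proof}

The rest of the analysis uses only \eqref{eq:F12} and \eqref{eq:F3}.

\begin{lemma}[All rounds]\label{lem:all}
Suppose that $\MP$ runs for $T$ rounds with $\delta T\le1$. For every adaptive adversary and every $\eps\in(0,1]$,
\[
  \E\Big[\max_i\sum_{t=1}^Tu_t(c_t(i))\Big]\le(a+\eps)\,\alg+O\Big(\frac{J\ln(eN)\ln(2/\eps)}{\eps^{4-a}}\Big).
\]
\end{lemma}

\begin{proof}
We index the parameters by their epoch. Let $\mathcal T_k$ be the possibly empty set of rounds in epoch $k$, and let $P_k=\Pb(\mathcal T_k\ne\emptyset)$. Whether $t\in\mathcal T_k$ is determined before round $t$. Define
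\[
  A_k=\sum_{t\in\mathcal T_k}\sum_i\pi_t(i)Y_t(i),\qquad
  U_k=\max_i\sum_{t\in\mathcal T_k}\mu_t(i),\qquad
  \Gamma_k=\E\Big[\sum_{t\in\mathcal T_k}(aG_t+\delta)\Big].
\]
The stopping rule gives $A_k\le H_k+M_k\le2H_k$. Together with \eqref{eq:F3}, this yields
\begin{equation}\label{eq:A}
  \E[A_k]\le2H_kP_k\qquad\text{and}\qquad0\le(1-4\gamma_k)\E[A_k]\le\Gamma_k.
\end{equation}

We first analyze one epoch, and drop the index $k$ from its parameters. Note that $\eta Y_t(i)\in[0,\gamma]$ and $\ln N/\eta\le\gamma H$. Since $e^x\le1+(1+\gamma)x$ on $[0,\gamma]$, round $t$ multiplies the potential $\sum_ie^{\eta S(i)}$ by at most $\exp((1+\gamma)\eta\sum_i\pi_t(i)Y_t(i))$. The potential starts at $N$, so whenever the epoch takes place,
\begin{equation}\label{eq:hedge}
  \max_i\sum_{t\in\mathcal T_k}Y_t(i)\le(1+\gamma)A_k+\gamma H.
\end{equation}
Next, $e^{-x}\le1-(1-\gamma)x$ on $[0,\gamma]$, so $\E_t[e^{-\eta Y_t(i)}]\le e^{-(1-\gamma)\eta\mu_t(i)}$. Let $X(i)=\sum_{t\in\mathcal T_k}((1-\gamma)\mu_t(i)-Y_t(i))$. Conditioned on the history at the start of the epoch, $e^{\eta X(i)}$ is the final value of a supermartingale that starts at $1$. By Jensen's inequality, the conditional expectation of $\max_iX(i)$ is at most $\ln N/\eta\le\gamma H$. Adding \eqref{eq:hedge} gives
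\[
  (1-\gamma)\E[U_k]\le(1+\gamma)\E[A_k]+2\gamma HP_k.
\]
Since $\gamma\le\frac18$, this and \eqref{eq:A} imply
\begin{equation}\label{eq:epoch}
  \E[U_k]\le(1+3\gamma)\E[A_k]+3\gamma HP_k\le\Gamma_k+17\gamma_kH_kP_k.
\end{equation}

We now sum over the epochs. Epoch $k\ge4$ takes place only if $A_{k-1}\ge H_{k-1}$. Hence $H_{k-1}P_k\le\E[A_{k-1}]\le2\Gamma_{k-1}$. Also $H_k\le16\frac{k}{k-1}H_{k-1}\le22H_{k-1}$. Therefore
\[
  17\gamma_kH_kP_k\le748\,\gamma_k\Gamma_{k-1}.
\]
Let $k^\star$ be the smallest integer with $2^{-k^\star}\le\eps/750$. For $k>k^\star$, the right-hand side is at most $\frac\eps2\Gamma_{k-1}$. For $k\le k^\star$, we use $P_k\le1$ and the geometric growth of $\gamma_kH_k$. Since $\sum_k\Gamma_k=a\,\alg+\delta T$, we obtain from \eqref{eq:F12} and \eqref{eq:epoch} that
\[
  \E\Big[\max_i\sum_tu_t(c_t(i))\Big]\le3\delta T+\sum_k\E[U_k]
  \le3+\Big(1+\frac\eps2\Big)(a\,\alg+1)+34\,\gamma_{k^\star}H_{k^\star}.
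\]
Here $\gamma H=24J\ln(eN)\ln(1/\gamma)/(\kappa\gamma^2)$ and $\gamma_{k^\star}\ge\eps/1500$, so the last term has the claimed order. For $a=2$ this is the statement. For $a=1$, use $\alg\ge-\delta T\ge-1$ to replace $1+\frac\eps2$ by $1+\eps$.
\end{proof}

\subsection{Upper bound on the $(2+\eps)$-regret with per-round budget balance}

\begin{theorem}[Upper bound with per-round budget balance, one-bit feedback]\label{thm:main}
There is a per-round budget balanced algorithm with one-bit feedback such that, for every adaptive adversary and every $\eps\in(0,1]$,
\[
  \opt\le(2+\eps)\,\alg+O\big(\eps^{-2}\log(2/\eps)\cdot\log^2T\big).
\]
Against $N$ pricing policies, the same holds with $\log T\cdot\log(2N)$ in place of $\log^2T$. The algorithm does not depend on $\eps$, and it runs in time polynomial in $T$ and $N$.
\end{theorem}

\begin{proof}
Run $\MP$ in mode $a=2$, with $n$ the smallest power of two that is at least $\max\{4,T\}$. Then $J=O(\log T)$, and for fixed prices $N=n=O(T)$. The bound follows from \eqref{eq:disc} and Lemma~\ref{lem:all}. Each round takes $O(N+nJ)$ arithmetic operations.
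\end{proof}

\subsection{Upper bound on the $(1+\eps)$-regret with global budget balance}

Our bounds depend only logarithmically on the mesh of the grid. We can therefore make the mesh so small that one profitable trade pays for all later subsidies.

\begin{theorem}[Upper bound with global budget balance, one-bit feedback]\label{thm:global}
There is an algorithm with one-bit feedback whose cumulative profit is never negative and such that, for every adaptive adversary and every $\eps\in(0,1]$,
\[
  \opt\le(1+\eps)\,\alg+O\big(\eps^{-3}\log(2/\eps)\cdot\log^2T\big).
\]
The last two sentences of Theorem~\ref{thm:main} apply here as well.
\end{theorem}

\begin{proof}
Until the first trade, post $(V_t,V_t+1/T)$ with $V_t$ uniform in $[0,1-1/T]$. Each such round produces a trade with conditional probability at least $\ell_t-1/T$. At most one trade occurs in this phase, so the expected sum of $\ell_t$ over its rounds is at most $2$. The phase thus contributes at most $2$ to $\opt$, and a nonnegative amount to $\alg$.

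If the phase ends, the profit is $1/T$. In the remaining rounds, run $\MP$ in mode $a=1$, with $n$ the smallest power of two that is at least $T^2$. Its subsidies total at most $\delta T\le1/T$. Apply Lemma~\ref{lem:all} conditionally on the first phase, and then \eqref{eq:disc}.
\end{proof}

Since the algorithms do not depend on $\eps$, we may choose it separately for each instance.

\begin{corollary}[Bounds at the critical ratios]\label{cor:first}
Against fixed prices, the algorithm of Theorem~\ref{thm:main} satisfies $\opt-2\,\alg=\tilde O(1+\opt^{2/3})$, and that of Theorem~\ref{thm:global} satisfies $\opt-\alg=\tilde O(1+\opt^{3/4})$.
\end{corollary}

\begin{proof}
We may assume $\alg\le\opt$. Take $\eps=(1+\opt)^{-1/3}$ in the first case and $\eps=(1+\opt)^{-1/4}$ in the second.
\end{proof}

\section{Lower Bounds}

Our two lower bounds in $T$ concern per-round budget balance and two-bit feedback, and they use the same family of distributions. Fix a constant $\alpha\ge1$ and set
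\[
  B=\lceil100\alpha\rceil,\qquad d=\big\lfloor\tfrac13\log_BT\big\rfloor.
\]
We assume that $T$ is large enough that $d\ge1$.

\subsection{A tree of valuations}

Consider the complete $B$-ary tree of depth $d$, and let $\zeta=B^{-d}/4$. For $1\le j\le d$, associate with the $k$-th node $v$ of level $j$ the interval
\[
  I_v=[s_v,b_v]=[(k-1)B^{-j}+\zeta,\ kB^{-j}-\zeta].
\]
The intervals of one level are disjoint, and each interval contains those of its children. They have length $\lambda_j=B^{-j}-2\zeta$ at level $j$. With $\lambda_{d+1}=0$, we have $\lambda_j-\lambda_{j+1}\ge B^{-j}/2$ for all $j\le d$.

A \emph{state} $\omega$ assigns a bit $\omega_v$ to each node other than the root. Given $0<\theta\le d/(4T)$, define $F(\text{root})=0$ and, for $v$ at level $j\ge1$,
\[
  F(v)=\theta B^{j-1+\omega_v},\qquad \nu(v)=F(v)-F(\text{parent of }v)\in[0,\theta B^j].
\]
For each such $v$, the distribution $\mathcal D_\omega$ puts
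\begin{itemize}
\item mass $\nu(v)$ on the pair $(s_v,b_v)$, and
\item mass $\theta B^j-\nu(v)$ on each of the pairs $(s_v,0)$ and $(1,b_v)$.
\end{itemize}
These masses sum to at most $2\theta\sum_jB^{2j}\le4\theta B^{2d}\le dB^{2d}/T\le1$. The remaining mass goes to $(1,0)$.

For prices $p\le q$, let $v(p,q)$ be the deepest node whose interval contains $[p,q]$, or the root if there is none. We write $u\preceq v$ if $u$ is $v$ or an ancestor of $v$, the root excluded.

\begin{claim}\label{cl:tree}
Let $p\le q$, let $v=v(p,q)$ be at level $j$, and draw the valuations from $\mathcal D_\omega$.
\begin{enumerate}
\item[(i)] The law of the two-bit feedback depends on $\omega$ only through $\omega_v$, and not at all if $v$ is the root. Its two possible values $Q_0$ and $Q_1$ are within total variation distance $2\theta B^j$.
\item[(ii)] The expected gain from trade of $(p,q)$ is at most $\theta\sum_{u\preceq v}(1/B+\omega_u)$, and also at most $\theta d$.
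\item[(iii)] If $p=q$ is the midpoint of the interval of a leaf $v$, its expected gain from trade is at least $\frac\theta2\sum_{u\preceq v}\omega_u$.
\end{enumerate}
\end{claim}

\begin{proof}
Only the pairs $(s_u,b_u)$ with $u\preceq v$ trade at prices $(p,q)$. So the probability of a trade is $\sum_{u\preceq v}\nu(u)=F(v)$. Neither marginal of $\mathcal D_\omega$ depends on $\omega$. The probabilities of the four feedback values are determined by the marginals and by $F(v)$, and each changes by at most $\theta B^j$ when $\omega_v$ flips. This proves (i).

Let $u_1,\dots,u_j$ be the path to $v$. The expected gain is $\sum_i\lambda_i\nu(u_i)\le\sum_iB^{-i}F(u_i)=\theta\sum_iB^{\omega_{u_i}-1}$, which gives (ii). If $v$ is a leaf, summation by parts shows that the expected gain equals $\sum_i(\lambda_i-\lambda_{i+1})F(u_i)\ge\frac\theta2\sum_iB^{\omega_{u_i}-1}$, which gives (iii).
\end{proof}

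\subsection{Lower bound on $\alpha$-regret against an oblivious adversary}

The oblivious adversary hides one good path in the tree. It makes trades so rare that the learner is unlikely ever to notice the path.

\begin{theorem}[Oblivious adversary, two-bit feedback]\label{thm:oblivious}
Under per-round budget balance, for every constant $\alpha\ge1$, the minimax $\alpha$-regret against oblivious adversaries is at least $0.4\,d/B=\Omega(\log T)$.
\end{theorem}

\begin{proof}
Let $\theta=1/(BT)$. Draw a uniformly random leaf $v^\star$, set $\omega_u=\ind{u\preceq v^\star}$, and draw all valuations independently from $\mathcal D_\omega$. By Claim~\ref{cl:tree}(iii), $\opt\ge\theta Td/2=d/(2B)$.

Compare this with a \emph{null} experiment. There, $v^\star$ and $\omega$ are drawn in the same way, but the valuations come from the all-zero state. The learner's prices are then independent of $v^\star$. So if $v(p_t,q_t)$ is at level $j\ge1$, it lies on the path to $v^\star$ with probability $B^{-j}$. We couple the two experiments round by round, using the same leaf and the same coins for the learner. By Claim~\ref{cl:tree}(i), their feedback first differs in any given round with probability at most $2\theta$. They therefore post the same prices throughout, except with probability $2\theta T=2/B$.

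Let $\Psi$ be the sum over $t$ of the expected gain of $(p_t,q_t)$ under $\mathcal D_\omega$. In the real experiment, $\E[\Psi]=\alg$. By Claim~\ref{cl:tree}(ii), $0\le\Psi\le\theta Td$, and in the null experiment
\[
  \E[\Psi]\le\theta T\Big(\frac dB+\sum_{j=1}^dB^{-j}\Big)\le\frac{2\theta Td}{B}.
\]
Hence $\alg\le4\theta Td/B=4d/B^2$. Since $\alpha\le B/100$, we get $\opt-\alpha\,\alg\ge0.46\,d/B$.
\end{proof}

\subsection{Lower bound on $\alpha$-regret against an adaptive adversary}

The adaptive adversary can make trades $\Theta(d)$ times more frequent. It redraws the bit of a node whenever the feedback might have revealed something about it. The learner then never knows anything about the current state.

\begin{theorem}[Adaptive adversary, two-bit feedback]\label{thm:adaptive}
Under per-round budget balance, for every constant $\alpha\ge1$ and all $T$ with $d\ge110\ln B$, the minimax $\alpha$-regret against adaptive adversaries is at least $d^2/100=\Omega(\log^2T)$. Consequently, for every constant $\alpha>2$, it is $\Theta(\log^2T)$ with both one-bit and two-bit feedback.
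\end{theorem}

\begin{proof}
Let $\theta=d/(4T)$. Initially, the bits $\omega_v$ are independent and equal to $1$ with probability $1/B$. In each round the adversary draws the valuations from $\mathcal D_\omega$, for the current state $\omega$. After the round it knows $v=v(p_t,q_t)$ and the feedback $z$. If $v$ is not the root, it \emph{flags} $v$ with probability
\[
  1-\frac{\min\{Q_0(z),Q_1(z)\}}{Q_{\omega_v}(z)}.
\]
When it flags $v$, it replaces $\omega_v$ by a fresh bit that equals $1$ with probability $1/B$.

Whatever $\omega_v$ is, a flag occurs with probability equal to the total variation distance between $Q_0$ and $Q_1$. This is at most $2\theta B^j$ if $v$ is at level $j$. Let $n_j$ be the number of level-$j$ nodes that are ever flagged. Then
\begin{equation}\label{eq:flags}
  \sum_{j=1}^dB^{-j}\,\E[n_j]\le2\theta T=d/2.
\end{equation}

Let $\mathcal H_t$ consist of all the learner's coins, and of the feedback and flags of the first $t$ rounds. We claim that, given $\mathcal H_t$, the state after round $t$ has the initial product distribution. Assume this for $t-1$, and note that $\mathcal H_{t-1}$ determines $v$. If $v$ is the root, the feedback is independent of the state. Otherwise there are two cases.
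\begin{itemize}
\item The event ``feedback $z$ and no flag'' has probability $\min\{Q_0(z),Q_1(z)\}$ in every state. Conditioning on it leaves the law of the state unchanged.
\item The probability of ``feedback $z$ and a flag'' depends only on $\omega_v$. Conditioning on it changes only the law of that bit, which is then redrawn.
\end{itemize}
This proves the claim. By Claim~\ref{cl:tree}(ii), it follows that
\begin{equation}\label{eq:algadapt}
  \alg\le T\cdot\theta d\cdot\frac2B=\frac{d^2}{2B}\le\frac{d^2}{200\alpha}.
\end{equation}

We turn to $\opt$. Using the final state, walk down from the root. At each step, move to a uniformly random child with bit $1$ if there is one, and to a uniformly random child otherwise. Let $u_1,\dots,u_d$ be the resulting path. By symmetry, for each node $v$ of level $j$,
\[
  \Pb(u_j=v,\ \omega_v=1)=\rho B^{-j},\qquad\text{where }\rho=1-(1-1/B)^B\ge1-1/e.
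\]
By the claim, this event is independent of the flags. So by \eqref{eq:flags}, the expected number of nodes on the path that have final bit $1$ and were never flagged is
\[
  \rho\sum_{j=1}^d\big(1-B^{-j}\E[n_j]\big)\ge\rho d/2.
\]
These nodes had bit $1$ in every round. For a leaf midpoint $x$, let $\Phi(x)$ be the sum over $t$ of the expected gain of $x$ in the state of round $t$. Claim~\ref{cl:tree}(iii) gives
\[
  \E\Big[\max_x\Phi(x)\Big]\ge\frac{\theta T}{2}\cdot\frac{\rho d}{2}=\frac{\rho d^2}{16}.
\]

It remains to pass to the realized gains. For a random variable $X\in[0,1]$, convexity gives $\E[e^{-X}]\le e^{-(1-1/e)\E[X]}$. Applying this in each round shows that $\exp\big((1-1/e)\Phi(x)-\sum_t\gft_t(x)\big)$ has expectation at most $1$, for each of the $B^d$ midpoints. By Jensen's inequality,
\[
  \opt\ge(1-1/e)\,\E\Big[\max_x\Phi(x)\Big]-d\ln B\ge0.0249\,d^2-d\ln B.
\]
With \eqref{eq:algadapt} and $d\ge110\ln B$, this gives $\opt-\alpha\,\alg\ge d^2/100$. The matching upper bound for $\alpha>2$ is Theorem~\ref{thm:main}.
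\end{proof}

\subsection{The dependence on $\eps$}

Two known lower bounds show that our exponents of $\eps$ cannot be improved. There is a constant $c_0>0$ such that, for all large $T$, with two-bit feedback and an oblivious adversary:
\begin{itemize}
\item every per-round budget balanced algorithm has $2$-regret at least $c_0T^{2/3}$ \citep[Theorem 6]{AFF24};
\item every globally budget balanced algorithm has $1$-regret at least $c_0T^{3/4}$ \citep{CJLZ25}.
\end{itemize}

\begin{corollary}\label{cor:eps}
Let $T$ be large enough and $\eps>0$ small enough. With one-bit or two-bit feedback, and against either kind of adversary, the minimax $(2+\eps)$-regret under per-round budget balance is $\tilde\Theta(\min\{\eps^{-2},T^{2/3}\})$. The minimax $(1+\eps)$-regret under global budget balance is $\tilde\Theta(\min\{\eps^{-3},T^{3/4}\})$.
\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{thm:main} and~\ref{thm:global} and Corollary~\ref{cor:first}. For the lower bounds, play a hard instance of length $T'\le T$, followed by pairs $(s,b)=(1,0)$. These pairs yield neither positive gain nor positive profit, so the first $T'$ rounds are budget balanced on their own, and $\alg\le T'$. The $(2+\eps)$-regret is thus at least $c_0T'^{2/3}-\eps T'$, and we take $T'=\min\{T,\lfloor(c_0/(2\eps))^3\rfloor\}$. Under global budget balance, the $(1+\eps)$-regret is at least $c_0T'^{3/4}-\eps T'$, and we take $T'=\min\{T,\lfloor(c_0/(2\eps))^4\rfloor\}$.
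\end{proof}

\section{Many Buyers and Sellers}

Suppose now that each round brings a whole market. The adversary chooses finitely many unit-supply sellers and unit-demand buyers, each with one valuation in $[0,1]$. It also chooses a bipartite graph of compatible pairs, such as drivers and the riders they can reach. The learner knows only an upper bound $K$ on the size of a matching in this graph.

The learner posts one price $p$ to all sellers and one price $q\ge p$ to all buyers. We assume that the market then \emph{clears efficiently}: among the maximum-cardinality matchings of the agents who accept, one with the largest total gain from trade is executed. This total is $\gft_t(p,q)$, both for the learner and for the benchmark. The learner observes only the number of trades.

Such a market behaves exactly like $K$ separate bilateral trades. The proof uses the rank profile matrix of Dumas, Pernet and Sultan \citep{DPS17}.

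\begin{lemma}[Decomposition of a market]\label{lem:market}
For every market there are $K$ pairs $(s^1,b^1),\dots,(s^K,b^K)$ in $[0,1]^2$ such that, for all $p\le q$, the number of trades is $\sum_k\ind{s^k\le p,\,q\le b^k}$ and the gain from trade is $\sum_k\gft(p,q,s^k,b^k)$.
\end{lemma}

\begin{proof}
Form a matrix $X$ whose rows are the sellers, by increasing valuation, and whose columns are the buyers, by decreasing valuation. Put a distinct indeterminate at each compatible pair and zero elsewhere. The rank of any submatrix equals the size of a maximum matching between its rows and columns \citep{Edm67}. The agents who accept $(p,q)$ form a leading submatrix $X_{ij}$, made of the first $i$ rows and the first $j$ columns.

Process the rows from top to bottom. If the current row is nonzero, call its leftmost nonzero entry a \emph{pivot}. Clear the entries below the pivot by row operations, and then those to its right by column operations. Each operation adds a multiple of an earlier row or column to a later one, so it preserves the rank of every leading submatrix. At the end only the pivots remain, in distinct rows and columns. Hence the rank of $X_{ij}$ is the number of pivots in it, for all $i$ and $j$.

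Each pivot gives one pair, made of the valuations of its row and its column. There are at most $K$ pivots, and we complete the list with pairs $(1,0)$. This proves the formula for the number of trades.

Let $\mathcal R$ and $\mathcal C$ be the rows and columns of the pivots in $X_{ij}$. A row $i'\le i$ lies in $\mathcal R$ exactly when $X_{i'j}$ has larger rank than $X_{i'-1,j}$. So $\mathcal R$ is the greedy row basis of $X_{ij}$, which has the smallest total valuation among row bases. Likewise, $\mathcal C$ has the largest total valuation among column bases. The agents in any maximum matching form a row basis and a column basis. Its gain is therefore at most the total valuation of $\mathcal C$ minus that of $\mathcal R$, which is $\sum_k\gft(p,q,s^k,b^k)$. Conversely, a row basis and a column basis always meet in a nonsingular submatrix. So $\mathcal R$ and $\mathcal C$ can be perfectly matched, and this value is attained.
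\end{proof}

\begin{theorem}[Upper bound for matching markets]\label{thm:market}
In efficiently cleared markets, there is a per-round budget balanced algorithm that observes only the number of trades and satisfies, for every adaptive adversary and every $\eps\in(0,1]$,
\[
  \opt\le(2+\eps)\,\alg+O\big(K\eps^{-2}\log(2/\eps)\cdot\log^2T\big).
\]
Against $N$ pricing policies, the same holds with $\log T\cdot\log(2N)$ in place of $\log^2T$.
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main}, with the number of trades divided by $K$ in place of the bit $z$. The bound $Y_t(i)\in[0,M]$ still holds. Divide all gains by $K$, and let $u_t(c)$ be the average of its values for the $K$ pairs of Lemma~\ref{lem:market}. By that lemma, $\mu_t(i)$ and $G_t$ are also the averages of their values for these pairs, and \eqref{eq:disc} still holds. Averaging Lemma~\ref{lem:round} over the pairs gives \eqref{eq:F12} and \eqref{eq:F3}. So the proof of Lemma~\ref{lem:all} applies unchanged, and we multiply its conclusion by $K$.
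\end{proof}

\section{Discussion, Extensions, and Open Problems}

With one-bit feedback and no subsidies, the $\alpha$-regret has three regimes. It is linear in $T$ for $\alpha<2$, of order $T^{2/3}$ up to logarithms at $\alpha=2$, and polylogarithmic for $\alpha>2$. Our upper bounds carry over to social welfare, which adds the same nonnegative amount to $\opt$ and to $\alg$. They also cover moving prices. Taking as experts all sequences of cells with at most $k$ switches gives $N\le(nT)^{k+1}$. So for constant $\alpha>2$, the $\alpha$-regret against the best price sequence with $k$ switches is $O((k+1)\log^2T)$.

Three questions remain. First, against oblivious adversaries our bounds are $\Omega(\log T)$ and $O(\log^2T)$. The proof of Theorem~\ref{thm:adaptive} relies on reacting to the learner's prices, so the two kinds of adversary may have different rates. Second, our lower bounds in $T$ assume per-round budget balance, and we do not know whether subsidies can reduce the $\log^2T$ term. Third, Theorem~\ref{thm:market} needs efficient clearing and one valuation per agent. It would be interesting to know which ratios allow a polylogarithmic additive term when the matching is chosen adversarially, or when buyers value different goods differently.

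\begin{thebibliography}{99}

\bibitem{ACFS02} P. Auer, N. Cesa-Bianchi, Y. Freund, and R. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 32(1), 2002.

\bibitem{AFF24} Y. Azar, A. Fiat, and F. Fusco. An $\alpha$-regret analysis of adversarial bilateral trade. \emph{Artificial Intelligence}, 337:104231, 2024. arXiv:2210.06846.

\bibitem{BCCF24} M. Bernasconi, M. Castiglioni, A. Celli, and F. Fusco. No-regret learning in bilateral trade via global budget balance. In \emph{STOC}, 2024.

\bibitem{BH05} A. Blum and J. Hartline. Near-optimal online auctions. In \emph{SODA}, 2005.

\bibitem{BKRW04} A. Blum, V. Kumar, A. Rudra, and F. Wu. Online learning in online auctions. \emph{Theoretical Computer Science}, 324, 2004.

\bibitem{BDHN19} S. Bubeck, N. Devanur, Z. Huang, and R. Niazadeh. Multi-scale online learning: Theory and applications to online auctions and pricing. \emph{Journal of Machine Learning Research}, 20(62), 2019.

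\bibitem{CCCFL24a} N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, and S. Leonardi. Bilateral trade: A regret minimization perspective. \emph{Mathematics of Operations Research}, 49(1), 2024.

\bibitem{CCCFL24b} N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, and S. Leonardi. Regret analysis of bilateral trade with a smoothed adversary. \emph{Journal of Machine Learning Research}, 25(234), 2024.

\bibitem{CGGG17} N. Cesa-Bianchi, P. Gaillard, C. Gentile, and S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. In \emph{COLT}, 2017.

\bibitem{CJLZ25} H. Chen, Y. Jin, P. Lu, and C. Zhang. Tight regret bounds for fixed-price bilateral trade. arXiv:2504.04349, 2025.

\bibitem{CBC26} E. Coccia, M. Bernasconi, and A. Celli. Nonparametric contextual online bilateral trade. arXiv:2602.12904, 2026.

\bibitem{CFGLPR26} R. Cosson, F. Fusco, A. Gupta, S. Leonardi, R. Paes Leme, and M. Russo. Contextual online bilateral trade. arXiv:2602.12903, 2026.

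\bibitem{DLS26} Y. Dai, T. Lin, and A. Slivkins. The power of two choices in dynamic pricing: As good as full feedback, instance-wise. arXiv:2611.10345, 2026.

\bibitem{DPS17} J.-G. Dumas, C. Pernet, and Z. Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. \emph{Journal of Symbolic Computation}, 83, 2017.

\bibitem{Edm67} J. Edmonds. Systems of distinct representatives and linear algebra. \emph{Journal of Research of the National Bureau of Standards}, 71B, 1967.

\bibitem{FMPW26} Y. Feng, M. Ma, B. Peng, and Z. Wan. Dynamic pricing in two-sided markets: Learning barriers and price differentiation. arXiv:2602.11691, 2026.

\bibitem{GBCCP25} S. Gaucher, M. Bernasconi, M. Castiglioni, A. Celli, and V. Perchet. Feature-based online bilateral trade. In \emph{ICLR}, 2025.

\bibitem{Jin26} Y. Jin. Tight regret bounds for bilateral trade under semi feedback. arXiv:2601.16412, 2026.

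\bibitem{KKL09} S. Kakade, A. Kalai, and K. Ligett. Playing games with approximation algorithms. \emph{SIAM Journal on Computing}, 39(3), 2009.

\bibitem{LCM25} A. Lunghi, M. Castiglioni, and A. Marchesi. Better regret rates in bilateral trade via sublinear budget violation. Preprint, 2025.

\bibitem{MST26} M. Ma, H. Song, and Y. Tong. Optimal online learning in bilateral trade through interest. arXiv:2611.01999, 2026.

\bibitem{MS83} R. Myerson and M. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29(2), 1983.

\end{thebibliography}

\end{document}
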